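\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Star-shaped $k$-convex hypersurfaces in the sphere]{The quermassintegral inequalities fail for star-shaped $k$-convex hypersurfaces in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quermassintegral inequalities of Guan and Li do not extend to the sphere. For every $k\geq1$, and whenever $n-k$ exceeds an absolute constant, we construct a smooth, strictly star-shaped and strictly $k$-convex domain in an open hemisphere of $\bbS^{n+1}$ whose quermassintegral $W_{k+1}$ is smaller than that of the geodesic ball with the same $W_k$. For $k=1$ this is the failure of a Minkowski inequality which holds for such domains in both Euclidean and hyperbolic space. In high dimensions, the comparison between $W_{k+1}$ and $W_{k-1}$ fails by an arbitrarily large factor.

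The star center of the first examples is not the pole of the hemisphere, but they lie within distance $\pi/2+O((n-k)^{-1/2})$ of it. The construction combines a doubling by catenoidal necks with a Gaussian limit in which star-shapedness ceases to be a restriction.
\end{abstract}

\maketitle

\section{Introduction and main results}

The main application of quermassintegral preserving curvature flows is to geometric inequalities. If a flow keeps $W_k$ fixed, decreases $W_{k+1}$ and converges to a round sphere, then balls minimize $W_{k+1}$ among all admissible domains with the same $W_k$. One would like the admissible class to be as large as possible. Since $W_{k+1}$ is built from the $k$-th mean curvature, the natural curvature condition is $k$-convexity.

The model result is due to Guan and Li \cite{GL09}. In Euclidean space, the inequality between $W_{k+1}$ and $W_k$ holds for every star-shaped $k$-convex domain. In hyperbolic space, Brendle, Guan and Li proved it for star-shaped mean convex domains when $k=1$ (see \cite[Theorem~4.2]{GL21}), and Li, Wei and Xiong \cite{LWX} compared $W_3$ with $W_1$ for star-shaped $2$-convex domains. In Euclidean space even star-shapedness can sometimes be dropped. This is so for the comparison of $W_2$ with the volume \cite{AFM} and, very recently, for the Minkowski inequality in $\bbR^3$ \cite{LL}.

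In the sphere, progress has concerned convex hypersurfaces. Special cases of the inequalities were obtained in \cite{MS,WX}, and Chen and Sun \cite{ChS} compared $W_{k+1}$ with $W_{k-1}$. Flows preserving a spherical quermassintegral were studied in \cite{CGLS,CS}. Pan and Scheuer \cite{PS} proved the full family for horo-convex hypersurfaces, and Albert-Nicl\`os, Cabezas-Rivas and Pan \cite{ACP} constructed fully nonlinear preserving flows in that class. Luo, Wei and Zhou \cite{LWZ} then proved all the inequalities for convex domains in an open hemisphere. The hyperbolic counterpart is due to Wei and Zhang \cite{WZ}.

The next question is whether convexity can be relaxed as in the theorem of Guan and Li. The locally constrained flow of Brendle, Guan and Li was designed for this purpose in all three space forms; see \cite[Section~4]{GL21} and the introduction of \cite{ChS}. Some hypothesis besides $k$-convexity is certainly needed in the sphere, because a minimal hypersurface enclosing less than half of the volume violates the comparison of $W_2$ with $W_0$. A closed minimal hypersurface, however, never lies in an open hemisphere, and it is not star-shaped unless it is an equator. We show that the inequalities still fail when both of these conditions are imposed.

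Let $\Omega\subset\bbS^{n+1}$ be a compact domain with smooth boundary $M$, outward normal $\nu$ and principal curvatures $\kappa$. We call $\Omega$ \emph{strictly $k$-convex} if $\sigma_1(\kappa),\dots,\sigma_k(\kappa)$ are positive on $M$. Let $r$ be the distance from an interior point $\cO$. We call $\Omega$ \emph{strictly star-shaped} with respect to $\cO$ if $M$ is a radial graph around $\cO$ with $\langle\partial_r,\nu\rangle>0$. The quermassintegrals $W_0,\dots,W_n$ are recalled in Section~\ref{sec:prelim}. Up to constant factors, $W_0$ is the volume, $W_1$ is the area, and $W_2=\int_MH\,dA+n|\Omega|$. Our main result is the following.

\begin{thm}\label{thm:main}
There are absolute constants $n_0$ and $C$ with the following property. For every $k\geq1$ and every $n\geq k+n_0$ there is a smooth strictly $k$-convex domain $\Omega\subset\bbS^{n+1}$ such that
\begin{enumerate}
\item[\rm(a)] $\Omega$ is contained in an open hemisphere;
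\item[\rm(b)] $\Omega$ is strictly star-shaped with respect to a point $\cO$, and
\[
\operatorname{dist}(x,\cO)\leq\frac\pi2+\frac{C}{\sqrt{n-k}}\qquad\text{for all }x\in\Omega;
\]
\item[\rm(c)] there is a geodesic ball $B$ of radius less than $\pi/2$ with
\[
W_k(\Omega)=W_k(B)\qquad\text{and}\qquad W_{k+1}(\Omega)\leq0.97\,W_{k+1}(B).
\]
\end{enumerate}
\end{thm}

For quermassintegrals two steps apart, no constant independent of the dimension can repair the inequality.

\begin{thm}\label{thm:two}
Let $k\geq1$ and $\eps>0$. For all sufficiently large $n$ there is a smooth, strictly star-shaped and strictly $k$-convex domain $\Omega$ in an open hemisphere of $\bbS^{n+1}$, and a geodesic ball $B$ of radius less than $\pi/2$, such that
\[
W_{k-1}(\Omega)=W_{k-1}(B)\qquad\text{and}\qquad W_{k+1}(\Omega)\leq\eps\,W_{k+1}(B).
\]
\end{thm}

Thus the spherical analogues of the theorems of Guan--Li, Brendle--Guan--Li and Li--Wei--Xiong quoted above are false, and convexity in \cite{ChS,LWZ} cannot be replaced by star-shapedness and $k$-convexity. To our knowledge, these are the first counterexamples to the quermassintegral inequalities among star-shaped $k$-convex domains of a space form. They also limit what curvature flows can do. Starting from the domain in Theorem~\ref{thm:main}, no flow, local or non-local, can preserve $W_k$, keep $W_{k+1}$ from increasing, and converge smoothly to a convex geodesic ball.

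Two cases are not decided here. The first is that of low dimensions, and we have not estimated $n_0$. The second is that of domains contained in the hemisphere \emph{centered at their star center}, which is where the flow of Brendle, Guan and Li is parabolic. By Theorem~\ref{thm:main}(b), a positive result in that case cannot be extended to a ball of any fixed radius larger than $\pi/2$ in all dimensions.

The mechanism behind the examples is as follows. Let $U_j$ be $W_j$ divided by its value on a hemisphere, so that convex geodesic balls have $U_{j+1}>U_j$. Take two nearby copies of a geodesic sphere of radius $\pi/2-t/\sqrt n$ and join them by many small catenoidal necks. The shell between them can be made mean convex, with about twice the area and twice the total mean curvature of the sphere, and almost no volume. For large $n$ it has
\[
U_1\approx2e^{-t^2/2},\qquad U_2\approx\sqrt{2/\pi}\;t\,U_1.
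\]
Since $4\log2<\pi$, there are values of $t$ with $U_2<U_1<1$.

Such a shell is far from star-shaped. The key observation is that this costs nothing in high dimensions. We build the shell in a four-dimensional Gauss space and approximate the cylinder over it by the epigraph of a function. The Gaussian drift term keeps this epigraph mean convex. Placed at scale $n^{-1/2}$ around an equator, it becomes a smooth radial graph in $\bbS^{n+1}$. Finally, thin neighborhoods of this domain in spheres of higher dimension give the examples for $k\geq2$.

Two of these ingredients are classical. Doubling a hypersurface by a lattice of necks, with the sheets governed by a Green function, is the method of Kapouleas and Yang \cite{KY} and Kapouleas \cite{Ka}; see also \cite{Ri} for periodic surfaces of constant mean curvature. We only need an inequality for the mean curvature, so an explicit approximate solution suffices. The passage between spheres and Gauss space is the Poincar\'e limit, used for isoperimetric problems by Borell \cite{Bo}.

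Section~\ref{sec:prelim} fixes the notation and contains two approximation lemmas. The shell is constructed in Section~\ref{sec:shell} and turned into a star-shaped domain in Section~\ref{sec:star}. In Section~\ref{sec:thick} we pass from mean convexity to $k$-convexity. The theorems are proved in Section~\ref{sec:proof}.

\section{Notation, conventions and preliminary results}\label{sec:prelim}

\subsection{Geometric conventions}
We regard $\bbS^{n+1}$ as the unit sphere of $\bbR^{n+2}$, with coordinates $x_0,\dots,x_{n+1}$. We take $\cO=e_0$ and write $x=(\cos r,\sin r\,\theta)$ with $\theta\in\bbS^n$. Principal curvatures refer to the outward normal, so the ball $B_r$ has $\kappa_i=\cot r$. We set $H=\sigma_1(\kappa)$ and $\omega_j=|\bbS^j|$, with $\omega_0=2$.

Let $\Gamma_k=\{\kappa:\sigma_1(\kappa)>0,\dots,\sigma_k(\kappa)>0\}$. The symmetric matrices with eigenvalues in $\Gamma_k$ form an open convex cone which contains the positive definite matrices \cite{CNS}.

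\subsection{Spherical quermassintegrals}
For a domain with $C^{1,1}$ boundary, the quermassintegrals are given, up to positive factors depending on the normalization, by
\begin{gather*}
W_0=|\Omega|,\qquad W_1=|M|,\qquad W_2=\int_M\sigma_1\,dA+nW_0,\\
W_{j+1}=\int_M\sigma_j\,dA+\frac{n-j+1}{j-1}\,W_{j-1}\qquad(2\leq j\leq n-1);
\end{gather*}
see \cite{CGLS,LWZ}. The first variation of $W_j$ under a normal speed $v$ is a positive multiple of $\int_Mv\,\sigma_j\,dA$.

On a hemisphere, $W_0=\omega_{n+1}/2$ and $W_{j+1}=\omega_j\omega_{n-j}/2$. Hence the ratios $U_j(\Omega)=W_j(\Omega)/W_j(B_{\pi/2})$ satisfy
\begin{equation}\label{eq:U}
U_0=\frac{2|\Omega|}{\omega_{n+1}},\qquad U_{j+1}=U_{j-1}+\frac{2}{\omega_j\omega_{n-j}}\int_M\sigma_j\,dA\quad(0\leq j\leq n-1),
\end{equation}
where $U_{-1}=0$. By the first variation formula,
\begin{equation}\label{eq:ball}
U_j(B_r)=\frac1{I_j}\int_0^r\sin^{n-j}s\,\cos^js\,ds,\qquad I_j=\int_0^{\pi/2}\sin^{n-j}s\,\cos^js\,ds.
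\end{equation}
In particular, $r\mapsto U_j(B_r)$ is an increasing bijection of $(0,\pi/2)$ onto $(0,1)$.

\begin{lemma}\label{lem:balls}
Let $0<r<\pi/2$ and $1\leq k\leq n-1$.
\begin{enumerate}
\item[\rm(a)] $U_{k+1}(B_r)>U_k(B_r)$.
\item[\rm(b)] Given $k$ and $K>0$, there is $v>0$ such that, for all large $n$, the inequality $U_{k-1}(B_r)\leq v$ implies $U_{k+1}(B_r)\geq K\,U_{k-1}(B_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference in (a) vanishes at $r=0$ and at $r=\pi/2$. Its derivative has the sign of $I_k\cot r-I_{k+1}$, which changes once, from positive to negative. This proves (a).

Since $I_{k+1}/I_{k-1}=k/(n-k)$, formula \eqref{eq:ball} gives
\[
U_{k+1}(B_r)\geq\frac{n-k}{k}\cot^2r\;U_{k-1}(B_r).
\]
Let $\cot r_n=\sqrt{2kK/n}$. As $n\to\infty$, the numbers $U_{k-1}(B_{r_n})$ converge to
\[
\int_{\sqrt{2kK}}^\infty s^{k-1}e^{-s^2/2}\,ds\Big/\int_0^\infty s^{k-1}e^{-s^2/2}\,ds>0.
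\]
If $v$ is smaller than this limit and $n$ is large, then $U_{k-1}(B_r)\leq v$ forces $r\leq r_n$, and (b) follows.
\end{proof}

\subsection{Star-shaped domains}
Every $\Phi\in C^\infty(\bbS^n)$ defines a smooth domain
\[
\Omega_\Phi=\{\cot r\geq\Phi(\theta)\},
\]
which is strictly star-shaped with respect to $\cO$. The cone over $\Omega_\Phi$ is the epigraph of the $1$-homogeneous extension of $\Phi$. Let $g_0$ be the round metric of $\bbS^n$, and put
\begin{gather*}
A_\Phi=\nabla^2\Phi+\Phi g_0,\qquad w_\Phi=\sqrt{1+\Phi^2+|\nabla\Phi|^2},\\
\cM\Phi=\tr A_\Phi-w_\Phi^{-2}A_\Phi(\nabla\Phi,\nabla\Phi).
\end{gather*}
The mean curvature of the cone at the point $(\Phi(\theta),\theta)$ is $\cM\Phi/w_\Phi$. Rescaling to the unit sphere gives $H=\sqrt{1+\Phi^2}\,\cM\Phi/w_\Phi$. Therefore
\begin{equation}\label{eq:graph}
\begin{gathered}
dA=\frac{w_\Phi\,d\theta}{(1+\Phi^2)^{(n+1)/2}},\qquad H\,dA=\frac{\cM\Phi\,d\theta}{(1+\Phi^2)^{n/2}},\\
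|\Omega_\Phi|=\int_{\bbS^n}\int_{\Phi(\theta)}^\infty\frac{ds\,d\theta}{(1+s^2)^{(n+2)/2}}.
\end{gathered}
\end{equation}
Note that $\cM\Phi>0$ wherever $A_\Phi>0$.

\subsection{Gauss space}
Let $\gamma$ be the standard Gaussian density on $\bbR^m$, and let $\varphi$ be the one on $\bbR$. For a domain $X\subset\bbR^m$, the \emph{Gaussian mean curvature} of $\partial X$ is $H_\gamma=H-\langle x,\nu\rangle$. We write
\[
V(X)=\int_X\gamma\,dx,\qquad P(X)=\int_{\partial X}\gamma\,dA,\qquad Q(X)=\int_{\partial X}H_\gamma\,\gamma\,dA.
\]
For a function $\psi$ on $\bbR^4$, let $X_\psi=\{(x_0,y):x_0\geq\psi(y)\}\subset\bbR^5$. Its boundary has $H_\gamma=\cL\psi/\sqrt{1+|D\psi|^2}$, where
\[
\cL\psi=\Delta\psi-\frac{D^2\psi(D\psi,D\psi)}{1+|D\psi|^2}+\psi-\langle y,D\psi\rangle.
\]
Consequently,
\begin{equation}\label{eq:epi}
P(X_\psi)=\int_{\bbR^4}\sqrt{1+|D\psi|^2}\,\varphi(\psi)\,\gamma\,dy,\qquad Q(X_\psi)=\int_{\bbR^4}\cL\psi\;\varphi(\psi)\,\gamma\,dy.
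\end{equation}

\subsection{Two approximation lemmas}
Both lemmas are standard. We include the arguments in order to keep track of the curvature integrals.

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $M$ be a $C^{1,1}$ hypersurface of a sphere or of a Euclidean space which is smooth outside a compact set. Let $K$ be a compact neighborhood of that set. There are smooth hypersurfaces $M_i$, equal to $M$ outside $K$, which converge to $M$ in $C^1$, and whose second fundamental forms on $K$ are uniformly bounded and converge almost everywhere.

If, almost everywhere near $K$, the principal curvatures of $M$ lie in a fixed compact subset of $\Gamma_k$, then those of $M_i$ lie in $\Gamma_k$ there for large $i$. Likewise, a bound $H_\gamma\geq c>0$ for $M$ gives $H_\gamma>0$ for $M_i$.
\end{lemma}

\begin{proof}
Write $M$ near $K$ as the graph of a $C^{1,1}$ function $f$ over a smooth hypersurface. Mollify $f$ in finitely many charts and glue by a partition of unity, leaving $f$ unchanged outside $K$. The resulting functions $f_i$ converge in $C^1$, and their Hessians are bounded and converge almost everywhere.

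Up to an error which tends to zero uniformly, the Hessian of $f_i$ at a point is an average of Hessians of $f$ at nearby points. The second fundamental form of a graph is affine in the Hessian. Its coefficients, the metric and the normal are continuous functions of the $1$-jet. Both curvature conditions are convex in the second fundamental form and hold with a margin, so they pass to $M_i$.
\end{proof}

\begin{lemma}[Rounding an edge]\label{lem:round}
Let $X\subset\bbR^m$ be a closed domain whose boundary is smooth away from a compact submanifold $Z$ of codimension two. Suppose that near $Z$ it is the intersection of two smooth domains whose boundaries meet transversally along $Z$, and that $H_\gamma>0$ on the faces, up to $Z$.

Then $X$ can be changed in an arbitrarily small neighborhood of $Z$ into a smooth domain $X'$ with $H_\gamma>0$, so that $V$ and $P$ change arbitrarily little and
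\[
Q(X')\leq\int_{\partial X\setminus Z}H_\gamma\,\gamma\,dA+4\int_Z\gamma\,d\mathcal H^{m-2}.
\]
If both domains are epigraphs of smooth functions near $Z$, then so is $X'$.
\end{lemma}

\begin{proof}
Let $d_1,d_2$ be the signed distances from the two boundaries, negative inside. Near $Z$, replace $X$ by the union of the closed balls of radius $\eps$ which it contains. This changes the boundary only within distance $O(\eps)$ of $Z$.

The new part lies on the tube of radius $\eps$ around $Z_\eps=\{d_1=d_2=-\eps\}$. It consists of the circular arcs between the directions $Dd_1$ and $Dd_2$, which have angle less than $\pi$. It meets the faces tangentially, so the new boundary is $C^{1,1}$. Since $Z_\eps\to Z$ smoothly, one principal curvature of the tube is $1/\eps$ and the others are bounded. Hence $H_\gamma=1/\eps+O(1)$ there, and the tube contributes at most $(\pi+o(1))\int_Z\gamma$ to $Q$.

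The normals of the tube are positive combinations of $Dd_1$ and $Dd_2$, which preserves the property of being an epigraph. Now apply Lemma~\ref{lem:smooth}.
\end{proof}

\section{A perforated shell in Gauss space}\label{sec:shell}

In this section $y=(y_1,w)\in\bbR\times\bbR^3$ and $\eta=10^{-3}$. The construction depends on a small lattice spacing $\lambda$ and on a number $\mu\in[2\lambda^3,2]$, which will be the approximate mean curvature. We put
\begin{equation}\label{eq:param}
a=\sqrt{\frac{\mu\lambda^3}{4\pi}},\qquad t=(1-\eta)\mu-2a,\qquad R=\lambda^{-1/2}.
\end{equation}
The range of $\mu$ gives $\lambda^3/3\leq a\leq\lambda^{3/2}$ and $2a\leq t\leq2$. The letter $C$ denotes absolute constants, and all limits are taken as $\lambda\to0$, uniformly in $\mu$.

\begin{prop}\label{prop:shell}
For all sufficiently small $\lambda$ there is a compact smooth domain $E\subset\{y_1>0\}\subset\bbR^4$ with $H_\gamma>0$ and
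\[
\frac aC\leq V(E)\leq Ca,\qquad P(E)=2\varphi(t)+o(1),\qquad Q(E)\leq2(1+\eta)\mu\varphi(t)+Ca.
\]
\end{prop}

We first construct a periodic domain and then truncate it.

\subsection{The periodic domain}
Let $G$ be a $\mathbb Z^3$-periodic solution of $-\Delta G=1-\sum_{z\in\mathbb Z^3}\delta_z$. Near the origin,
\[
G(w)=-\frac1{4\pi|w|}-\frac{|w|^2}6+h(w)
\]
with $h$ harmonic, and we normalize $h(0)=0$. The function $h$ has the symmetries of the cube, so $h=O(|w|^4)$. Cutting off $h$ between the radii $\rho$ and $2\rho$ therefore changes the Laplacian by $O(\rho^2)$. For a small fixed $\rho\leq1/8$ we obtain a periodic function $\tilde G$ with
\[
|\Delta\tilde G+1|\leq\frac\eta4\quad\text{off }\mathbb Z^3,\qquad\tilde G=-\frac1{4\pi|w|}-\frac{|w|^2}6\quad\text{for }|w|\leq\rho.
\]

Let $s=s(w)$ be the distance from $w$ to $\lambda\mathbb Z^3$. We call the part of a hypersurface lying over $\{s\leq\rho\lambda/2\}$ its \emph{necks}, and the rest its \emph{sheets}. We write $\nu_w$ for the component of $\nu$ in $\bbR^3$.

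\begin{lemma}\label{lem:periodic}
For small $\lambda$ there are $s_0\in(0,a]$ and a $\lambda\mathbb Z^3$-periodic function $f\geq0$ on $\{s\geq s_0\}$ such that
\[
X=\{(y_1,w):s(w)\geq s_0,\ |y_1-t|\leq f(w)\}
\]
is a smooth domain with the following properties.
\begin{enumerate}
\item[\rm(a)] $f\leq1.6\,a$ everywhere, and $f\geq a$ on the sheets.
\item[\rm(b)] On the sheets, $|\nu_w|\leq C\mu\lambda$ and $|H-\mu|\leq\eta\mu/2$.
\item[\rm(c)] On the necks, $|\nu_w|\leq a^2/s^2$ and $H=\mu+Ra^2/s^2$.
\item[\rm(d)] The area of $\partial X$ over a period cell is $(2+o(1))\lambda^3$, and the integral of $s^{-2}$ over one neck is at most $C\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the sheets we use $f_0(w)=\mu\lambda^2\tilde G(w/\lambda)$. On $\{s\leq\rho\lambda\}$ this is a function of $s$, with $f_0'=a^2/s^2-\mu s/3$. For the necks we define, for $0<s\leq\rho\lambda$,
\[
S(s)=\frac{a^2}{s^2}-\frac{\mu s}3-\frac{Ra^2}s=\frac{a^2}{s^2}\Bigl(1-\frac{4\pi s^3}{3\lambda^3}-Rs\Bigr).
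\]
The bracket is positive and decreasing, so $S>0$ and $S'<0$. There is a unique $s_0$ with $S(s_0)=1$. It satisfies $s_0\leq a$ and $s_0/a\to1$, and
\begin{equation}\label{eq:S}
0<S(s)\leq s_0^2/s^2\qquad(s_0\leq s\leq\rho\lambda).
\end{equation}
Put
\[
f_1(s)=\int_{s_0}^s\frac{S}{\sqrt{1-S^2}}.
\]

The two graphs $y_1=t\pm f_1(s)$ join smoothly at $s=s_0$. Indeed, parametrized by arc length, their common profile is the solution of
\[
\dot s=\cos\vartheta,\qquad\dot y_1=\sin\vartheta,\qquad\dot\vartheta=S'(s)
\]
through $(s,y_1,\vartheta)=(s_0,t,\pi/2)$. On both graphs $|\nu_w|=S$, and the mean curvature with respect to the normal pointing out of $\{|y_1-t|\leq f_1\}$ is
\[
-s^{-2}(s^2S)'=\mu+Ra^2/s^2.
\]
By \eqref{eq:S} and dominated convergence,
\begin{equation}\label{eq:height}
\frac{f_1(\rho\lambda)}a\longrightarrow\int_1^\infty\frac{d\tau}{\sqrt{\tau^4-1}}\in\Bigl(1,\frac\pi2\Bigr).
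\end{equation}

On the annulus $\rho\lambda/2\leq s\leq\rho\lambda$ we have $S=O(\mu\lambda)$, $S'=O(\mu)$ and $Ra^2/s=O(\mu\lambda^{3/2})$. Choose the constant $c_0$ so that $f_0+c_0=f_1$ at $s=\rho\lambda$. On this annulus,
\[
|D^j(f_1-f_0-c_0)|\leq C\mu\lambda^{5/2-j},\qquad j=0,1,2.
\]
Let $f=f_1$ for $s\leq\rho\lambda/2$ and $f=f_0+c_0$ for $s\geq\rho\lambda$, and interpolate by a cutoff function of $s/\lambda$. On $\{s\geq\rho\lambda/2\}$ we then have
\begin{gather*}
|f-f_1(\rho\lambda)|\leq C\mu\lambda^2,\qquad|Df|\leq C\mu\lambda,\qquad|D^2f|\leq C\mu,\\
|\Delta f+\mu|\leq\frac{\eta\mu}4+C\mu\lambda^{1/2}.
\end{gather*}
Since $\mu\lambda^2=4\pi a^2/\lambda=o(a)$, assertion (a) follows from \eqref{eq:height}. Assertion (b) follows from $H=-\Delta f+O(|Df|^2|D^2f|)$, and (c) was shown above.

By \eqref{eq:S}, the integral of $|Df|$ over a period cell is at most $C(\mu\lambda^4+a^2\lambda)=o(\lambda^3)$. The hole $\{s<s_0\}$ has volume $o(\lambda^3)$ as well. This gives the area in (d). Finally, the integral of $s^{-2}$ over a neck is $4\pi$ times the length of its profile, which is at most $C\lambda$.
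\end{proof}

\subsection{Truncation}

\begin{proof}[Proof of Proposition~\ref{prop:shell}]
By Lemma~\ref{lem:periodic}(a) and $t\geq2a$,
\begin{equation}\label{eq:slab}
t/5\leq y_1\leq t+2a\leq2t\qquad\text{on }X.
\end{equation}
On $\partial X\cap\{|w|\leq R\}$ we therefore have
\[
\langle y,\nu\rangle\leq t+2a+R|\nu_w|=(1-\eta)\mu+R|\nu_w|.
\]
By Lemma~\ref{lem:periodic}, this gives $H_\gamma\geq\eta\mu$ on the necks and $H_\gamma\geq\eta\mu/2-C\mu\lambda^{1/2}>0$ on the sheets.

We intersect $X$ with one of the convex cones
\[
K_\tau=\{|w|\leq\tau(y_1-t/10)\},\qquad\frac R{4t}\leq\tau\leq\frac R{2t}.
\]
The vertex of $K_\tau$ does not belong to $X$. On the rest of $\partial K_\tau$ we have $H\geq0$ and $\langle y,\nu\rangle=t\nu_1/10<0$, so $H_\gamma>0$. By \eqref{eq:slab},
\[
X\cap\{|w|<R/40\}\subset X\cap\operatorname{int}K_\tau,\qquad X\cap K_\tau\subset\{|w|\leq R\}.
\]

The edge $Z_\tau=\partial X\cap\partial K_\tau$ is a level set of the function $|w|/(y_1-t/10)$ on $\partial X$. On $\partial X\cap\{|w|\leq R\}$, the gradient of this function and the total area are both at most $\lambda^{-C}$. By Sard's theorem and the coarea formula, we can choose $\tau$ so that the intersection is transversal and $\mathcal H^2(Z_\tau)\leq\lambda^{-C}$. The area and the curvature of $X\cap\partial K_\tau$ are also at most $\lambda^{-C}$. These sets lie in $\{|w|\geq R/40\}$, where $\gamma\leq e^{-1/(3200\lambda)}$. Their contributions to $P$, and to the bound for $Q$ in Lemma~\ref{lem:round}, are therefore $o(\lambda^3)$.

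Let $E_0=X\cap K_\tau$. Over a period cell meeting $\{|w|\leq R\}$, the density $\gamma$ varies on $X$ by a factor $1+o(1)$, because $R\lambda\to0$ and $|y_1-t|\leq2a$. Summing over the cells and using Lemma~\ref{lem:periodic}, we obtain
\[
a/C\leq V(E_0)\leq Ca,\qquad P(E_0)=2\varphi(t)+o(1),
\]
and
\[
\int_{\partial X\cap K_\tau}H\gamma\,dA\leq\Bigl(1+\frac\eta2\Bigr)\mu P(E_0)+\frac{CRa^2\lambda}{\lambda^3}\leq\Bigl(2+\frac{3\eta}2\Bigr)\mu\varphi(t).
\]
In the last step we used $Ra^2\lambda^{-2}=O(\mu\lambda^{1/2})$ and $\varphi(t)\geq\varphi(2)$. The divergence theorem gives
\[
-\int_{\partial E_0}\langle y,\nu\rangle\gamma\,dA=\int_{E_0}(|y|^2-4)\gamma\,dy\leq Ca.
\]
Rounding the edge $Z_\tau$ by Lemma~\ref{lem:round} produces the required domain $E$.
\end{proof}

\section{From the shell to a star-shaped domain}\label{sec:star}

The following result shows that star-shapedness is no restriction in high dimensions. No assumption is made on the topology of $E$.

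\begin{prop}\label{prop:star}
Let $E\subset\{y_1>0\}\subset\bbR^4$ be a compact smooth domain with $H_\gamma>0$, and let $\eps>0$. There is $L>0$ such that, for all sufficiently large $N$, there is a smooth strictly mean convex domain $D\subset\bbS^{N+1}$ with the following properties. It is strictly star-shaped with respect to $\cO$, it lies in an open hemisphere and in $\{r\leq\pi/2+L/\sqrt N\}$, and
\begin{gather*}
|U_0(D)-2V(E)|<\eps,\qquad|U_1(D)-\sqrt{2\pi}\,P(E)|<\eps,\\
U_2(D)<2V(E)+2Q(E)+\eps.
\end{gather*}
\end{prop}

\subsection{An epigraph close to the cylinder}

\begin{lemma}\label{lem:psi}
Let $E$ be as in Proposition~\ref{prop:star} and let $\eps>0$. There are $\beta>0$ and $\psi\in C^\infty(\bbR^4)$, bounded below and with bounded first and second derivatives, such that
\begin{enumerate}
\item[\rm(a)] $\cL\psi>0$ and $\psi+\beta y_1>0$ on $\bbR^4$;
\item[\rm(b)] $D^2\psi\geq0$ and $\psi-\langle y,D\psi\rangle>0$ outside a compact set;
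\item[\rm(c)] $|V(X_\psi)-V(E)|<\eps$, $|P(X_\psi)-P(E)|<\eps$ and $Q(X_\psi)<Q(E)+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b>0$ with $E\subset\{y_1\geq2b\}$. Let $d$ be the signed distance from $\partial E$, negative inside, and put $h=\Delta d-\langle y,Dd\rangle$. On $\partial E$ we have $h=H_\gamma$. Fix $\delta\in(0,b)$ so small that $d$ is smooth and $h>\delta$ on $\{|d|\leq\delta\}$. Fix $R_0$ with $\{d\leq\delta\}\subset\{|y|<R_0\}$.

We need two smooth functions of one variable. The first satisfies $\zeta(s)=s$ for $s\leq\delta/2$ and $\zeta'>0$ for $s<\delta$, and it is equal to a constant $\zeta_\infty$ for $s\geq\delta$. The second, $\xi$, is convex, vanishes for $s\leq0$ and equals $s-1$ for $s\geq2$. For parameters $\Lambda\gg\beta\gg1$ define
\[
\psi^+=\Lambda\zeta(d)+\beta\,\xi(|y|-R_0)\quad\text{on }\{d\geq-\delta\},\qquad\psi^-=\beta(b-y_1).
\]

We first check the curvature conditions. Clearly $\cL\psi^-=\beta b>0$. On $\{|d|\leq\delta\}$,
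\begin{equation}\label{eq:Lplus}
\cL\psi^+=\Lambda\Bigl(\frac{\zeta''}{1+\Lambda^2\zeta'^2}+\zeta'h+\zeta\Bigr).
\end{equation}
For $d\leq\delta/2$ this equals $\Lambda(h+d)>0$. For $\delta/2\leq d\leq\delta$ we have $\zeta\geq\delta/2$ and $\zeta'h\geq0$. The first term in the bracket tends to zero uniformly as $\Lambda\to\infty$, because $\zeta'>0$ before $\delta$ and $\zeta''(\delta)=0$. Hence \eqref{eq:Lplus} is positive for large $\Lambda$. On $\{d\geq\delta\}$ we have $D^2\psi^+\geq0$ and
\[
\psi^+-\langle y,D\psi^+\rangle\geq\Lambda\zeta_\infty-\beta(R_0+1)>0,
\]
so $\cL\psi^+>0$ there as well.

Next we compare the two functions. On $\{0\leq d\leq\delta\}$ we have $\psi^+\geq0>\psi^-$. On $\{d\geq\delta\}$ we have $\psi^+\geq\Lambda\zeta_\infty+\beta(|y|-R_0-1)>\psi^-$. On $\{d=-\delta\}$ we have $\psi^+=-\Lambda\delta<\psi^-$. Define
\[
\tilde\psi=\max(\psi^+,\psi^-)\quad\text{on }\{d\geq-\delta\},\qquad\tilde\psi=\psi^-\quad\text{on }\{d\leq-\delta\}.
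\]
Its epigraph has one compact edge, lying over $\{\Lambda d=\psi^-\}\subset E$. The faces meet transversally there because $\Lambda>\beta$.

Now let $\Lambda\to\infty$ with $\beta$ fixed. On $\{d\geq\delta/2\}$ we have $\psi^+\geq\Lambda\delta/2$, so this region contributes $o(1)$ to $V$ and to the integrals \eqref{eq:epi}. On the collar where $\tilde\psi=\Lambda d$ and $d\leq\delta/2$, substitute $x_0=\Lambda d$ and use $\cL\psi^+=\Lambda(h+d)$. The contributions of the collar to $P$ and $Q$ converge to
\[
\int_{\partial E}p_\beta\,\gamma\,dA\quad\text{and}\quad\int_{\partial E}p_\beta H_\gamma\,\gamma\,dA,\qquad\text{where }p_\beta(y)=\int_{\psi^-(y)}^\infty\varphi(x_0)\,dx_0.
\]
Moreover, $V(X_{\tilde\psi})\to\int_Ep_\beta\,\gamma\,dy$, and the edge converges smoothly to the graph of $\psi^-$ over $\partial E$.

Since $\psi^-\leq-\beta b$ on $E$, we have $p_\beta\to1$ uniformly on $E$ as $\beta\to\infty$. For the same reason, the weighted measure of the limiting edge and the contributions of the face $\{\tilde\psi=\psi^-\}$ are at most $C(E)\,\beta\,\varphi(\beta b)$, which tends to zero.

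We choose first $\beta$ and then $\Lambda$ large, and round the edge by Lemma~\ref{lem:round}. The resulting function $\psi$ satisfies (b) and (c), and $\cL\psi>0$. Since $\tilde\psi+\beta y_1\geq\beta b$, a sufficiently small rounding also keeps $\psi+\beta y_1>0$.
\end{proof}

\subsection{Passing to the sphere}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
Take $\psi$ from Lemma~\ref{lem:psi}, with $\eps/5$ in place of $\eps$. For $\theta\in\bbS^N$ put
\[
y=\sqrt N\,(\theta_1,\dots,\theta_4),\qquad\Phi(\theta)=\frac{\psi(y)}{\sqrt N},\qquad D=\Omega_\Phi\subset\bbS^{N+1}.
\]
This is a smooth strictly star-shaped domain. If $\psi\geq-L$, then $\cot r\geq-L/\sqrt N$ on $D$, so $r\leq\pi/2+L/\sqrt N$. The inequality $\psi+\beta y_1>0$ says that $\Phi+\beta\theta_1>0$. Hence $D$ lies in the open hemisphere $\{x_0+\beta x_1>0\}$.

Regard $D\psi$ and $D^2\psi$ as a vector and a bilinear form on $\bbR^{N+1}$ which involve only the first four coordinates. Then $\nabla\Phi$ is the tangential part of $D\psi$, and
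\begin{equation}\label{eq:APhi}
A_\Phi=\sqrt N\,D^2\psi\big|_{T_\theta\bbS^N}+\frac{\psi-\langle y,D\psi\rangle}{\sqrt N}\,g_0.
\end{equation}
The tangential projections change traces and inner products by terms of order $(1+|y|)^2/N$. Thus, locally uniformly in $y$,
\[
\frac{\cM\Phi}{\sqrt N}\to\cL\psi,\qquad w_\Phi\to\sqrt{1+|D\psi|^2},\qquad(1+\Phi^2)^{-N/2}\to e^{-\psi^2/2}.
\]
All three quantities are bounded by a constant times $1+|y|$, uniformly in $N$.

Outside a fixed compact set of values of $y$, formula \eqref{eq:APhi} and Lemma~\ref{lem:psi}(b) give $A_\Phi>0$. On that compact set, $\cM\Phi>0$ for large $N$ because $\cL\psi>0$. Hence $D$ is strictly mean convex.

Under the normalized measure of $\bbS^N$, the density of $y$ is proportional to $(1-|y|^2/N)_+^{(N-5)/2}$. It converges to $\gamma$ and is bounded by $Ce^{-|y|^2/4}$. Also $\omega_N/\omega_{N-1}\sim\sqrt{2\pi/N}$. Dominated convergence in \eqref{eq:graph}, together with \eqref{eq:U} and \eqref{eq:epi}, gives
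\begin{gather*}
U_0(D)\to2V(X_\psi),\qquad U_1(D)=\frac{|\partial D|}{\omega_N}\to\sqrt{2\pi}\,P(X_\psi),\\
U_2(D)-U_0(D)=\frac1{\pi\omega_{N-1}}\int_{\partial D}H\,dA\to2Q(X_\psi).
\end{gather*}
The proposition now follows from Lemma~\ref{lem:psi}(c).
\end{proof}

\section{Raising the order of convexity}\label{sec:thick}

We now regard $\bbS^{N+1}$ as a great subsphere of a larger sphere and thicken $D$. Parallel sets for the spherical metric do not work, since their faces are concave along $D$. We use parallel sets in a projective chart instead.

\begin{prop}\label{prop:thick}
Let $N\geq2$, and let $D\subset\bbS^{N+1}$ be a smooth strictly mean convex domain which lies in an open hemisphere and is strictly star-shaped with respect to $\cO$. Let $k\geq2$ and $n=N+k-1$.

There are smooth strictly $k$-convex domains $\Omega_i\subset\bbS^{n+1}$, contained in an open hemisphere and strictly star-shaped with respect to $\cO$, which converge to $D$ in the Hausdorff distance and satisfy
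\[
U_{k-1}(\Omega_i)\to U_0(D),\qquad U_k(\Omega_i)\to U_1(D),\qquad U_{k+1}(\Omega_i)\to U_2(D).
\]
\end{prop}

\begin{proof}
Put $q=k-1$. Project centrally onto $\bbR^{n+1}$ the open hemisphere of $\bbS^{n+1}$ with the same pole as the given one. Then translate so that $\cO$ becomes the origin and $D\subset\bbR^{N+1}\times\{0\}$. Geodesics become straight lines. Hence star-shapedness has the same meaning in both metrics, and the spherical second fundamental form of a hypersurface is a positive multiple of the Euclidean one. Euclidean quantities will carry a hat.

For small $\eps$, the Euclidean parallel set $D_\eps$ of $D$ in $\bbR^{n+1}$ has $C^{1,1}$ boundary. This boundary consists of the points $x+\eps e$, where either
\begin{itemize}
\item $x\in D$ and $e\in\bbS^{q-1}\subset\{0\}\times\bbR^q$ (the face), or
\item $x\in\partial D$ and $e=\cos\alpha\,\hat\nu(x)+\sin\alpha\,z$, with $z\in\bbS^{q-1}$ and $0\leq\alpha\leq\pi/2$ (the rim).
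\end{itemize}
In both cases $e$ is the Euclidean normal and $\langle x+\eps e,e\rangle\geq\eps$. Thus $D_\eps$ is strictly star-shaped.

\smallskip
\emph{Step 1: the spherical principal curvatures of $\partial D_\eps$ lie in $\overline\Gamma_k$.}
On the face the second fundamental form is nonnegative. On the rim the tangent space splits as $T'\oplus T''$, with $T'=T_x\partial D$ and $\dim T''=q$. The Euclidean principal curvatures are $1/\eps$ on $T''$ and
\[
\frac{\cos\alpha\,\hat\kappa_i}{1+\eps\cos\alpha\,\hat\kappa_i}\qquad(1\leq i\leq N)
\]
on $T'$, where $\hat\kappa_i$ are those of $\partial D$. Denote these $n$ numbers by $\chi_i$, and let $g$ be the matrix of the induced spherical metric in a Euclidean principal frame. The spherical $\sigma_j$ is a positive multiple of
\begin{equation}\label{eq:minor}
\sum_{|I|=j}\det\bigl((g^{-1})_{II}\bigr)\prod_{i\in I}\chi_i.
\end{equation}
The minors here are bounded above and below by positive constants.

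For $j\leq q$, the terms of order $\eps^{-j}$ are positive and dominate. For $j=q+1$, the terms in which $I$ contains all the indices of $T''$ add up to
\[
\eps^{-q}\det\bigl((g^{-1})_{T''T''}\bigr)\cos\alpha\,\Bigl(\sum_{i=1}^N\bigl((g_{T'T'})^{-1}\bigr)_{ii}\,\hat\kappa_i+O(\eps)\Bigr),
\]
by the Schur complement formula. Up to $O(\eps)$, the sum in brackets is a positive multiple of the spherical mean curvature of $\partial D$. The remaining terms of \eqref{eq:minor} are $O(\eps^{1-q}\cos^2\alpha)$. For small $\eps$, the principal curvatures therefore lie in $\Gamma_k$ when $\alpha<\pi/2$, and in $\overline\Gamma_k$ everywhere.

\smallskip
\emph{Step 2: convergence of the quermassintegrals.}
For each $j$, the measure $\sigma_j\,dA$ is the pull-back under $(x,\nu)$ of a fixed smooth $n$-form on the unit tangent bundle of $\bbS^{n+1}$. This form is the coefficient of $s^j$ in the determinant of $dx+s\,d\nu$. By the parametrization above, the normal bundle of $D_\eps$ converges, smoothly on each of its two pieces, to the unit normal bundle of $D$ in $\bbS^{n+1}$.

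We evaluate the determinant on this limit, using the spherical metric. On $D\times\bbS^{q-1}$ it is $s^{q-1}$ times the product measure. On $\partial D\times\bbS^q_+$ it is $s^q\prod_{i=1}^N(1+s\cos\alpha\,\kappa_i)$ times the product measure, where $\kappa_i$ are the spherical principal curvatures of $\partial D$ and $\alpha$ is now the spherical angle from $\nu$. Hence $|D_\eps|\to0$, the integrals $\int\sigma_j\,dA$ with $j<q-1$ tend to zero, and
\begin{gather*}
\int\sigma_{q-1}\,dA\to\omega_{q-1}|D|,\qquad\int\sigma_q\,dA\to\frac{\omega_q}2|\partial D|,\\
\int\sigma_{q+1}\,dA\to\frac{\omega_{q+1}}{2\pi}\int_{\partial D}H\,dA.
\end{gather*}
The last limit uses $\int_{\bbS^q_+}\cos\alpha=|B^q|=\omega_{q+1}/2\pi$. Inserting these limits into \eqref{eq:U}, with $n=N+q$, shows that $U_{q+j}(D_\eps)\to U_j(D)$ for $j=0,1,2$.

\smallskip
\emph{Step 3: strictness and smoothness.}
Use stereographic coordinates $p$ centered at $\cO$. In these coordinates a hypersurface with Euclidean normal $\tilde\nu$ and Euclidean curvatures $\tilde\kappa_i$ has
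\[
\kappa_i=\tfrac12(1+|p|^2)\tilde\kappa_i-\langle p,\tilde\nu\rangle.
\]
The dilation $p\mapsto cp$ with $0<c<1$ therefore replaces $\kappa_i$ by
\[
\frac{(1+c^2|p|^2)\,\kappa_i+(1-c^2)\langle p,\tilde\nu\rangle}{c\,(1+|p|^2)}.
\]
Since $D_\eps$ is strictly star-shaped, $\langle p,\tilde\nu\rangle$ has a positive lower bound on its boundary. By Step~1, the curvatures of the dilated domain lie in a compact subset of $\Gamma_k$, so Lemma~\ref{lem:smooth} applies.

Take $c$ close to $1$ and the smoothing sufficiently fine. Then strict star-shapedness and containment in the open hemisphere persist, and the quermassintegrals change arbitrarily little. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Failure of the quermassintegral inequalities}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:shell} with $\mu=6/5$. As $\lambda\to0$ we have $a\to0$ and $t\to t_0=1.1988$. Hence
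\[
\sqrt{2\pi}\,P(E)\to2e^{-t_0^2/2}=0.9749\ldots
\]
and
\[
\limsup_{\lambda\to0}\bigl(2V(E)+2Q(E)\bigr)\leq4(1+\eta)\mu\,\varphi(t_0)=0.9343\ldots
\]
Fix a small $\lambda$. Proposition~\ref{prop:star} gives absolute constants $N_0$ and $L$ and, for every $N\geq N_0$, a domain $D\subset\bbS^{N+1}$ as described there, with
\[
U_2(D)<0.94,\qquad0.97<U_1(D)<0.98.
\]

Let $n\geq k+N_0$ and $N=n-k+1$. For $k=1$ take $\Omega=D$. For $k\geq2$ take $\Omega=\Omega_i$ from Proposition~\ref{prop:thick}, with $i$ large. In both cases $\Omega$ is smooth and strictly $k$-convex, it satisfies (a) and (b) with $C=L+1$, and
\[
U_{k+1}(\Omega)<0.94,\qquad0.97<U_k(\Omega)<0.98.
\]
By \eqref{eq:ball} there is a ball $B$ of radius less than $\pi/2$ with $U_k(B)=U_k(\Omega)$. Lemma~\ref{lem:balls}(a) gives $U_{k+1}(B)>0.97$. Since $0.94/0.97<0.97$, assertion (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
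Apply Proposition~\ref{prop:shell} with $\mu=2\lambda^3$, so that $\mu=2\sqrt{2\pi}\,a$. Then $V(E)\to0$ as $\lambda\to0$, while
\[
V(E)+Q(E)<C_0V(E)
\]
for an absolute constant $C_0$. Let $v\in(0,1)$ be given by Lemma~\ref{lem:balls}(b) for $K=C_0/\eps$, and fix $\lambda$ with $2V(E)<v$.

For all large $n$, Propositions~\ref{prop:star} and~\ref{prop:thick} give a smooth, strictly star-shaped and strictly $k$-convex domain $\Omega$ in an open hemisphere of $\bbS^{n+1}$ with
\[
0<U_{k-1}(\Omega)<v,\qquad U_{k+1}(\Omega)<C_0\,U_{k-1}(\Omega).
\]
Let $B$ be the ball of radius less than $\pi/2$ with $U_{k-1}(B)=U_{k-1}(\Omega)$. Then
\[
U_{k+1}(B)\geq\frac{C_0}\eps\,U_{k-1}(\Omega)>\frac1\eps\,U_{k+1}(\Omega).\qedhere
\]
\end{proof}

\begin{rem}
The construction needs to cross the equator of the star center. Keeping the domain inside $\{r\leq\pi/2\}$ would replace the cylinder $\bbR\times E$ by $[0,\infty)\times E$. If its edge is counted with the exterior angle $\pi/2$, this half cylinder has
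\[
2V+2Q-\sqrt{2\pi}\,P=Q(E)>0,
\]
which corresponds to $U_2>U_1$. Our examples therefore give no evidence against the inequalities for star-shaped $k$-convex domains in the hemisphere centered at the star center.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo and L.~Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. \textbf{244} (2022), 51--85.

\bibitem{ACP} S.~Albert-Nicl\`os, E.~Cabezas-Rivas and S.~Pan, \emph{The quermassintegral preserving curvature flow for horo-convex hypersurfaces in the sphere}, arXiv:2608.10745.

\bibitem{Bo} C.~Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. \textbf{30} (1975), 207--216.

\bibitem{CS} E.~Cabezas-Rivas and J.~Scheuer, \emph{The quermassintegral-preserving mean curvature flow in the sphere}, Anal. PDE \textbf{17} (2024), 3589--3621.

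\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CGLS} C.~Chen, P.~Guan, J.~Li and J.~Scheuer, \emph{A fully-nonlinear flow and quermassintegral inequalities in the sphere}, arXiv:2102.07393.

\bibitem{ChS} M.~Chen and J.~Sun, \emph{Alexandrov--Fenchel type inequalities in the sphere}, arXiv:2101.09419.

\bibitem{GL09} P.~Guan and J.~Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{GL21} P.~Guan and J.~Li, \emph{Isoperimetric type inequalities and hypersurface flows}, J. Math. Study \textbf{54} (2021), 56--80.

\bibitem{Ka} N.~Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. \textbf{106} (2017), 393--449.

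\bibitem{KY} N.~Kapouleas and S.-D.~Yang, \emph{Minimal surfaces in the three-sphere by doubling the Clifford torus}, Amer. J. Math. \textbf{132} (2010), 257--295.

\bibitem{LWX} H.~Li, Y.~Wei and C.~Xiong, \emph{A geometric inequality on hypersurface in hyperbolic space}, Adv. Math. \textbf{253} (2014), 152--162.

\bibitem{LL} J.~Li and X.~Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{LWZ} T.~Luo, Y.~Wei and R.~Zhou, \emph{Alexandrov--Fenchel inequalities for convex domains in the sphere}, arXiv:2609.13829.

\bibitem{MS} M.~Makowski and J.~Scheuer, \emph{Rigidity results, inverse curvature flows and Alexandrov--Fenchel type inequalities in the sphere}, Asian J. Math. \textbf{20} (2016), 869--892.

\bibitem{PS} S.~Pan and J.~Scheuer, \emph{The quermassintegral inequalities for horo-convex domains in the sphere}, arXiv:2512.12565.

\bibitem{Ri} M.~Ritor\'e, \emph{Examples of constant mean curvature surfaces obtained from harmonic maps to the two sphere}, Math. Z. \textbf{226} (1997), 127--146.

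\bibitem{WX} Y.~Wei and C.~Xiong, \emph{Inequalities of Alexandrov--Fenchel type for convex hypersurfaces in hyperbolic space and in the sphere}, Pacific J. Math. \textbf{277} (2015), 219--239.

\bibitem{WZ} Y.~Wei and X.~Zhang, \emph{Alexandrov--Fenchel inequalities for convex bodies in hyperbolic space}, arXiv:2611.41083.

\end{thebibliography}

\end{document}
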